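\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\eps{\varepsilon}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cI{\mathcal I}
\def\cL{\mathcal L}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}

\title[Optimally tuning log-concave priors]{The logarithmic cost of optimally tuning log-concave priors and other regular priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Tikhonov regularizer is the posterior mean under a Gaussian prior. We determine the cost of tuning when Gaussian priors are replaced by arbitrary log-concave priors, so that the estimators are in general neither linear nor separable. Given $M$ such posterior means, all computed from the same observation, a convex $Q$-aggregation procedure attains the risk $R^*$ of the best one up to an additive term of order
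$$\sigma^2\log(M)\,\log\Big(e+\frac{R^*}{\sigma^2\log M}\Big),$$
where $\sigma^2$ is the noise variance. The bound is free of the dimension and needs no smoothness of the penalties and no condition on the design. We prove that no procedure does better, for any $M$ and any value of $R^*$, even if the estimators share one convex penalty and differ only in their tuning parameters. Thus the constant regret known for Tikhonov regularizers fails for general convex penalties, while a logarithmic regret always holds. With $R^*/\sigma^2$ replaced by the dimension, the bound extends to all priors whose Bayes rules are Lipschitz over a range of noise levels. The main step is a dimension-free reverse Poincar\'e inequality for the difference of two posterior means.
\end{abstract}

\maketitle

\section{Introduction}

Let $y\in\R^n$ be a response vector and $X\in\R^{n\times p}$ a design matrix. Call \emph{penalty} any convex function $g:\R^p\to(-\infty,+\infty]$ with $0<\int e^{-g}<\infty$. A penalty and a tuning parameter $\lambda>0$ define the posterior mean
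\begin{equation}\label{eq:wbar}
\bar w(g,\lambda)=\frac{\int w\,\exp\big(-\frac1{2\sigma^2}[\|Xw-y\|^2+\lambda g(w)]\big)\,dw}{\int \exp\big(-\frac1{2\sigma^2}[\|Xw-y\|^2+\lambda g(w)]\big)\,dw}.
\end{equation}
For $g(w)=w^TKw$ with $K$ positive definite, this is the Tikhonov regularizer $(X^TX+\lambda K)^{-1}X^Ty$. For $g(w)=\|w\|_1$ it is the Bayesian Lasso \cite{PC,DGP}. Group norms, the nuclear norm and convex constraints are also allowed. Outside the quadratic case, \eqref{eq:wbar} is typically a nonlinear function of $y$ with no closed form.

\subsection*{Problem statement.}
We work in the model
\begin{equation}\label{eq:model}
y=\mu+\eps,\qquad \eps\sim N(0,\sigma^2I_n),
\end{equation}
where $\sigma$ is known and $\mu\in\R^n$ is deterministic and unknown. A \emph{prior} is a nonzero Borel measure $\pi$ on $\R^n$ such that $e^{-\|y-x\|^2/(2\sigma^2)}\pi(dx)$ is a finite measure for every $y$. Normalizing this measure gives the posterior. We denote its mean, the \emph{Bayes rule}, by $f_\pi(y)$ and its covariance matrix by $\Sigma_\pi(y)$. Differentiation under the integral shows that $\nabla f_\pi=\Sigma_\pi/\sigma^2$.

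Let $\pi_1,\dots,\pi_M$ be $M\ge2$ priors with Bayes rules $f_1,\dots,f_M$. They serve only to define estimators, and none is assumed to describe $\mu$. The \emph{regret} of an estimator $\tilde y$ at $\mu$ is
\begin{equation}\label{eq:regret}
\E\|\tilde y-\mu\|^2-R^*,\qquad\text{where}\qquad R^*=\min_{j=1,\dots,M}\E\|f_j(y)-\mu\|^2 .
\end{equation}
Bellec and Yang \cite{BY} asked how the regret depends on $M$ and on $R^*$ for Tikhonov regularizers, and found that it depends on neither when the penalty is fixed. We take up the same problem for all convex penalties.
\begin{itemize}
\item What is the smallest worst-case regret, as a function of $M$ and $R^*$?
\item Is it smaller when the estimators are $X\bar w(g,\lambda_1),\dots,X\bar w(g,\lambda_M)$ for a single penalty $g$?
\end{itemize}

\subsection*{Log-concave priors.}
The following class contains the estimators \eqref{eq:wbar} for all designs and penalties.

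\begin{definition}\label{def:lc}
A prior is \emph{log-concave} if it has a log-concave density with respect to the Lebesgue measure of an affine subspace of $\R^n$. Point masses and measures of infinite mass are allowed.
\end{definition}

Indeed, $X\bar w(g,\lambda)=f_\pi(y)$ where $\pi$ is the image of $e^{-\lambda g(w)/(2\sigma^2)}dw$ under $X$, and $\pi$ is log-concave by Pr\'ekopa's theorem. Constant estimators, orthogonal projections and all symmetric linear smoothers with eigenvalues in $[0,1]$ are also Bayes rules of log-concave priors.

\subsection*{Overview of the literature.}
For ordered linear smoothers, Kneip \cite{Kneip} bounded the regret of selection by Mallows' criterion by a multiple of $\sigma\sqrt{R^*}+\sigma^2$. Exponential weights reduce this to $\sigma^2\log(2+R^*/\sigma^2)$ \cite{CGK}, and $Q$-aggregation reduces it to $\sigma^2$ \cite{BY}. Without any ordering, $M$ affine estimators with bounded operator norms can be aggregated with regret of order $\sigma^2\log M$. This was established in increasing generality in \cite{LB,DS,DRXZ,Bellec}; see \cite{Peng} for other aggregation problems with affine estimators. Linearity is essential in these proofs, because it makes the error of the risk estimate a polynomial of degree two in the noise.

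Arbitrary estimators can be aggregated by splitting or cloning the sample \cite{Nem}, but the benchmark is then the risk of estimators computed from noisier data, and not $R^*$. Without splitting, Bellec and Zhang \cite{BZ} proved oracle inequalities for selection by Stein's unbiased risk estimate (SURE) among Lipschitz estimators, with a remainder polynomial in $M$. Barnhard \cite{Barnhard} studies SURE-weighted averages of smooth nonlinear rules.

Polylogarithmic regret is known in empirical Bayes theory when the prior is a product of identical one-dimensional factors \cite{JZ,PW,CW}. The work closest to ours is that of Ghosh, Ignatiadis, Koehler and Lee \cite{GIKL}. They obtain fast rates for SURE by showing that two univariate posterior means that are close also have close derivatives, up to logarithmic factors. Our argument rests on a statement of the same kind, which here must hold on $\R^n$, at a fixed $\mu$, and with constants free of $n$. We know of no earlier bound on \eqref{eq:regret} that is logarithmic in $M$ and $n$ for the estimators \eqref{eq:wbar} with general penalties and designs.

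\subsection*{Optimally tuning log-concave priors costs exactly one more logarithm.}
Define
\begin{equation}\label{eq:psi}
\psi(a,b)=a\log(e+b/a),\qquad a>0,\ b\ge0 .
\end{equation}
We show that the optimal worst-case regret for $M$ log-concave priors is
$$\sigma^2\,\psi\big(\log M,\ R^*/\sigma^2\big)$$
up to absolute constants, and that the lower bound is already attained along the path of a single penalty. This answers both questions above. The extra logarithm comes from the inequality
\begin{equation}\label{eq:rp-intro}
\E\|\nabla h(y)\|_F^2\le C\,\E\|h(y)\|^2\,\log\Big(e+\frac{\E\|f_\pi(y)-\mu\|^2}{\E\|h(y)\|^2}\Big),\qquad h=f_\pi-f_{\pi'},
\end{equation}
which we prove, for $\sigma=1$, for any two log-concave priors and any $\mu$.

\subsection*{Notation.}
The letters $c,C,C_1,C_2,\dots$ stand for positive absolute constants. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm of matrices and tensors, and $\preceq$ for the semidefinite order. The function $\psi$ is increasing in each argument, and $\psi(a,b)/a$ is nonincreasing in $a$.

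\section{Construction of the estimator}

By Stein's formula \cite{Stein}, the statistic
$$\|f_j(y)-y\|^2+2\trace\Sigma_j(y)-n\sigma^2,\qquad\text{where }\Sigma_j=\Sigma_{\pi_j},$$
is unbiased for the risk of $f_j$. Up to an affine transformation it is the deviance information criterion \cite{DIC} of the prior $\pi_j$. Let $\Lambda_M$ be the simplex of probability vectors in $\R^M$. For $\theta\in\Lambda_M$ put $f_\theta=\sum_j\theta_jf_j$ and
\begin{equation}\label{eq:H}
H(\theta)=\frac12\|f_\theta(y)-y\|^2+2\sum_{j=1}^M\theta_j\trace\Sigma_j(y)+\frac12\sum_{j=1}^M\theta_j\|f_j(y)-y\|^2 .
\end{equation}
Our estimator is
\begin{equation}\label{eq:est}
\hat y=f_{\hat\theta}(y),\qquad\text{where $\hat\theta$ minimizes $H$ over $\Lambda_M$.}
\end{equation}
This is a convex quadratic program. By strict convexity of the squared norm, all minimizers give the same $\hat y$. The procedure is $Q$-aggregation \cite{DRZ} with Stein's criterion, and for Gaussian priors it is the procedure of \cite{Bellec,BY}. It has no parameter to calibrate. From each posterior it needs only the mean and the total variance, which we assume to be computed exactly.

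\section{Optimal regret for log-concave priors}

\begin{theorem}\label{thm:main}
In the model \eqref{eq:model}, let $\pi_1,\dots,\pi_M$ be log-concave priors. For every $\mu\in\R^n$, the estimator \eqref{eq:est} satisfies
\begin{equation}\label{eq:main}
\E\|\hat y-\mu\|^2-R^*\le C_1\sigma^2\,\psi\big(\log M,\ \min(R^*/\sigma^2,n)\big).
\end{equation}
More precisely, fix $k\in\{1,\dots,M\}$ and $\delta\in(0,1)$, and let $V_k=\E\|f_k(y)-\E f_k(y)\|^2$. With probability at least $1-\delta$,
\begin{equation}\label{eq:main-prob}
\|\hat y-\mu\|^2-\|f_k(y)-\mu\|^2\le C_2\sigma^2\,\psi\big(\log(M/\delta),\ V_k/\sigma^2\big).
\end{equation}
\end{theorem}

The remainder involves only the variance of the estimator used for comparison, and only through a logarithm. The other estimators in the family may be arbitrarily poor. The next result shows that \eqref{eq:main} cannot be improved by any procedure, whether or not it combines the $f_j$.

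\begin{theorem}\label{thm:lower}
Let $M\ge2$, $R>0$ and $n\ge\max(\log_2M,R/\sigma^2)$. There exist log-concave probability measures $\pi_1,\dots,\pi_M$ on $\R^n$ with the following property. For every estimator $\tilde y$, there is $\mu\in\R^n$ at which $R^*\le R$ and
$$\E\|\tilde y-\mu\|^2-R^*\ge c\,\sigma^2\,\psi\big(\log M,\ R/\sigma^2\big).$$
Moreover, the priors can be chosen so that $f_j(y)=X\bar w(g,\lambda_j)$ for some $p$, one design $X\in\R^{n\times p}$, one finite penalty $g$ and tuning parameters $\lambda_1<\dots<\lambda_M$.
\end{theorem}

For instance, two values of the tuning parameter can force a regret of order $\sigma^2\log n$. For a quadratic penalty, a grid of any size costs $C\sigma^2$ \cite{BY}.

Theorem \ref{thm:main} also allows one to compete with a continuum of tuning parameters.

\begin{corollary}[Application to convex penalties]\label{cor:tuning}
Let $X\in\R^{n\times p}$ be arbitrary, let $g_1,\dots,g_q$ be penalties, and let $0<\lambda_-\le\lambda_+$. Apply \eqref{eq:est} to the least squares fit together with the estimators $X\bar w(g_l,\lambda)$, where $l\le q$ and $\lambda$ runs over the points $\lambda_-e^{i/p}\le\lambda_+$, $i=0,1,\dots$. Then $M\le1+q+qp\log(\lambda_+/\lambda_-)$, and for every $\mu$,
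$$\E\|\hat y-\mu\|^2\le R^\circ+C_3\sigma^2\,\psi(\log M,R^\circ/\sigma^2),$$
where $R^\circ=\min_{l\le q}\inf_{\lambda\in[\lambda_-,\lambda_+]}\E\|X\bar w(g_l,\lambda)-\mu\|^2$.
\end{corollary}

In particular, if $p\ge2$ and $\lambda_+/\lambda_-\le e^p$, the Bayesian Lasso can be tuned on every design with regret at most $C\sigma^2\log(p)\log(e+R^\circ/\sigma^2)$.

Our results concern posterior means and do not cover posterior modes such as the Lasso, for which \eqref{eq:rp-intro} is false. If $\mu=0$, $\sigma=1$ and $h$ is the difference of the soft thresholding rules at levels $1$ and $1+\eta$, then as $\eta\to0$, $\E\|h\|^2$ has order $n\eta^2$ whereas $\E\|\nabla h\|_F^2$ has order $n\eta$.

\section{Priors that are not log-concave}

If the dimension is allowed to appear inside the logarithm, log-concavity can be replaced by a bound on the posterior covariance.

\begin{definition}\label{def:regular}
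Let $L\ge1$. A prior $\pi$ is \emph{$L$-regular} if, for all $y\in\R^n$ and all $v\in[\sigma^2/2,\sigma^2]$, the probability measure proportional to $e^{-\|y-x\|^2/(2v)}\pi(dx)$ has covariance at most $L\sigma^2I_n$.
\end{definition}

Up to a factor $2$, this says that the Bayes rule is $L$-Lipschitz at each of these noise levels. Log-concave priors are $1$-regular, by \eqref{eq:BL} below. A product of arbitrary distributions on intervals of length $b$ is regular with $L=\max(1,b^2/(4\sigma^2))$. An Ising prior proportional to $e^{x^TJx/2}$ on $\{-1,1\}^n$, with $0\preceq J\preceq(1-\eta)I_n$, is regular with $L=\max(1,1/(\eta\sigma^2))$, because its covariance is at most $I_n/\eta$ under every external field \cite{EKZ}.

\begin{theorem}\label{thm:regular}
In the model \eqref{eq:model}, let $\pi_1,\dots,\pi_M$ be $L$-regular priors. For every $\mu\in\R^n$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
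$$\|\hat y-\mu\|^2-\min_j\|f_j(y)-\mu\|^2\le C_4L^2\sigma^2\,\psi(\log(M/\delta),n).$$
Moreover, $\E\|\hat y-\mu\|^2-R^*\le C_5L^2\sigma^2\,\psi(\log M,n)$.
\end{theorem}

The procedure does not use $L$. For $n\ge\log_2M$, the dependence on $M$ and $n$ is optimal, by Theorem \ref{thm:lower} with $R=n\sigma^2$. Averaging over $\mu$ gives an empirical Bayes guarantee from a single observed vector, with no independence among the coordinates of $\mu$.

\begin{corollary}[Application to empirical Bayes]\label{cor:eb}
Let $\pi_1,\dots,\pi_M$ be $L$-regular probability measures. Let $\mu$ be drawn, independently of $\eps$, from an arbitrary distribution $\pi_0$ with finite second moment. Then
$$\E\|\hat y-\mu\|^2-\E\|f_{\pi_0}(y)-\mu\|^2\le2L\sigma^2\min_{j\ge1}\KL(\pi_0\|\pi_j)+C_5L^2\sigma^2\,\psi(\log M,n).$$
\end{corollary}

\section{Proofs}

By rescaling we assume $\sigma=1$. For a prior $\pi$ and $a\in[1,2]$, let
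$$A_a(z)=\log\int e^{z^Tx-a\|x\|^2/2}\,\pi(dx).$$
Then $\pi$ is $L$-regular if and only if $\nabla^2A_a\preceq LI_n$ on $\R^n$ for all $a\in[1,2]$.

We use three standard facts. First, linear images and convolutions of finite log-concave measures are log-concave (Pr\'ekopa's theorem, see \cite{BL}). Second, suppose that $\xi$ has a density on an affine subspace that is the product of $e^{-\kappa\|x\|^2/2}$ and a log-concave function. The Brascamp--Lieb inequality \cite{BL} then gives the Poincar\'e inequality with constant $1/\kappa$:
\begin{equation}\label{eq:BL}
\Var F(\xi)\le\kappa^{-1}\,\E\|\nabla F(\xi)\|^2 .
\end{equation}
Third, if $F:\R^n\to\R$ is $B$-Lipschitz, then $\mathbb P(F(y)>\E F(y)+B\sqrt{2\beta})\le e^{-\beta}$ for all $\beta>0$ \cite[Theorem 5.6]{BLM}.

The first lemma is the usual inequality for $Q$-aggregation \cite{Bellec,BY}, whose proof does not use linearity.

\begin{lemma}[Deterministic inequality]\label{lem:det}
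For a differentiable map $h:\R^n\to\R^n$, let
$$W(h)=2\big(\eps^Th(y)-\dv h(y)\big)-\tfrac12\|h(y)\|^2 .$$
Then $\|\hat y-\mu\|^2-\|f_k(y)-\mu\|^2\le\max_jW(f_j-f_k)$ for every $k$.
\end{lemma}

\begin{proof}
We omit the argument $y$. Recall that $\trace\Sigma_j=\dv f_j$. The derivative of $H$ at $\hat\theta$ towards the $k$-th vertex is nonnegative:
$$(\hat y-y)^T(f_k-\hat y)+\sum_j\hat\theta_j\Big(2\dv(f_k-f_j)+\tfrac12\|f_k-y\|^2-\tfrac12\|f_j-y\|^2\Big)\ge0 .$$
The first term equals $\frac12(\|f_k-y\|^2-\|\hat y-y\|^2-\|f_k-\hat y\|^2)$. Apply the identity $\sum_j\hat\theta_j\|f_j-v\|^2=\|\hat y-v\|^2+\sum_j\hat\theta_j\|f_j-\hat y\|^2$ with $v=y$ and with $v=f_k$. This gives
$$\|\hat y-y\|^2-\|f_k-y\|^2\le\sum_j\hat\theta_j\Big(2\dv(f_k-f_j)-\tfrac12\|f_j-f_k\|^2\Big).$$
The left side is $\|\hat y-\mu\|^2-\|f_k-\mu\|^2-2\eps^T(\hat y-f_k)$. Hence the difference of the losses is at most $\sum_j\hat\theta_jW(f_j-f_k)$.
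\end{proof}

The next lemma takes the place of the Hanson--Wright inequality. It follows from the change of variables formula for Gaussian measures, in the form used by Ramer \cite{Ramer}.

\begin{lemma}[Exponential inequality]\label{lem:exp}
Let $h:\R^n\to\R^n$ be smooth and $L$-Lipschitz, with symmetric Jacobian. For $0<a\le1/(2L)$ and $\beta>0$, with probability at least $1-e^{-\beta}$,
$$\eps^Th(y)-\dv h(y)\le\frac\beta a+\frac a2\|h(y)\|^2+a\|\nabla h(y)\|_F^2 .$$
\end{lemma}

\begin{proof}
Since $aL\le1/2$, the map $\eps\mapsto\eps-ah(\mu+\eps)$ is a diffeomorphism of $\R^n$. Substituting it in the integral of the standard Gaussian density gives
$$\E\Big[\exp\Big(a\eps^Th-\frac{a^2}2\|h\|^2\Big)\det(I_n-a\nabla h)\Big]=1 .$$
For $|s|\le1/2$ we have $\log(1-s)\ge-s-s^2$. Thus $\log\det(I_n-a\nabla h)\ge-a\dv h-a^2\|\nabla h\|_F^2$, and Markov's inequality concludes the proof.
\end{proof}

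Our task is to absorb $\|\nabla h\|_F^2$ into the term $-\frac12\|h\|^2$ of $W(h)$. We need bounds on third moments. Bounds of the following type are known from work on the slicing problem, see \cite[Section 4]{KL} and \cite{Guan}; we include the short proof.

\begin{lemma}[Third moments]\label{lem:third}
Let $\xi$ be a centered random vector that satisfies the Poincar\'e inequality with constant $1$. Let $S=\E[\xi\xi^T]$ and $T_{ijk}=\E[\xi_i\xi_j\xi_k]$. Then
$$\big\|\E[(v^T\xi)\xi\xi^T]\big\|_F\le2\|v\|\quad\text{for all }v,\qquad\text{and}\qquad\|T\|_F^2\le12\|S\|_F^2 .$$
\end{lemma}

\begin{proof}
Choose coordinates in which $S$ is diagonal, with entries $1\ge s_1\ge s_2\ge\cdots$. Let $P_i$ be the projection on the coordinates of index at least $i$, and let $G=P_i\,\E[(v^T\xi)\xi\xi^T]\,P_i$. The Poincar\'e inequality gives $\Var(\xi^TG\xi)\le4\E\|G\xi\|^2\le4s_i\|G\|_F^2$. Since $\|G\|_F^2=\Cov(v^T\xi,\xi^TG\xi)$, the Cauchy--Schwarz inequality yields
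$$\|G\|_F^2\le4s_i\,v^TSv .$$
The choice $i=1$ proves the first claim. Taking for $v$ the $i$-th basis vector gives $\sum_{j,k\ge i}T_{ijk}^2\le4s_i^2$. By symmetry, $\|T\|_F^2\le3\sum_i\sum_{j,k\ge i}T_{ijk}^2$, which proves the second claim.
\end{proof}

\begin{lemma}[Regular priors]\label{lem:regular}
Let $\pi$ and $\pi'$ be $L$-regular.
\begin{enumerate}
\item[(i)] For all $z,z'$, we have $\|\Sigma_\pi(z)-\Sigma_\pi(z')\|_F\le16L^{3/2}\|z-z'\|$.
\item[(ii)] For all $z,z'$ and $0\le t\le1/(4L)$, the probability measure on $\R^{2n}$ proportional to
$$\exp\Big(z^Tx+z'^Tx'-\frac{\|x\|^2+\|x'\|^2}2-\frac t2\|x+x'\|^2\Big)\pi(dx)\,\pi'(dx')$$
has covariance at most $2LI_{2n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x$ follow the posterior at $z$, let $Z\sim N(0,I_n)$ be independent of $x$, and let $t=1/(2L)$. The density of $\zeta=z+tx+\sqrt tZ$ is proportional to $\exp(A_{1+t}(\zeta)-\|\zeta-z\|^2/(2t))$. Hence \eqref{eq:BL} holds for $\zeta$ with $\kappa=1/t-L=L$, and Lemma \ref{lem:third} applies to
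$$\xi=\sqrt L\,(\zeta-\E\zeta)=\frac{x-\E x+Z/\sqrt t}{2\sqrt L}.$$
The third central moments of $x$ are $8L^{3/2}$ times those of $\xi$. They are also the partial derivatives of the entries of $\Sigma_\pi$ at $z$, and (i) follows.

(ii) We use a Gaussian decoupling, as in \cite{BB}. Write
$$e^{-t\|x+x'\|^2/2}=e^{-t\|x\|^2-t\|x'\|^2}\,(2\pi)^{-n/2}\int e^{\sqrt t\,\zeta^T(x-x')-\|\zeta\|^2/2}\,d\zeta .$$
The measure in (ii) is thus a marginal of a joint law of $(x,x',\zeta)$. Let $a=1+2t\le2$, and let $A_a'$ be the analogue of $A_a$ for $\pi'$. Given $\zeta$, the vectors $x$ and $x'$ are independent with covariances at most $LI_n$. Their conditional mean is
$$\big(\nabla A_a(z+\sqrt t\zeta),\ \nabla A_a'(z'-\sqrt t\zeta)\big),$$
which is $L\sqrt{2t}$-Lipschitz in $\zeta$. The density of $\zeta$ is proportional to
$$\exp\big(A_a(z+\sqrt t\zeta)+A'_a(z'-\sqrt t\zeta)-\|\zeta\|^2/2\big),$$
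so \eqref{eq:BL} holds for $\zeta$ with $\kappa=1-2Lt\ge1/2$. By the law of total variance, the covariance of $(x,x')$ is at most $(L+4tL^2)I_{2n}\preceq2LI_{2n}$.
\end{proof}

We come to the main step. We write the difference of two Bayes rules as a single conditional expectation, and then increase the signal-to-noise ratio. If the gradient of the difference is much larger than the difference itself, the norm of this conditional expectation must grow exponentially fast. That norm is bounded, so the ratio can only be logarithmic.

The flow that we use is Eldan's stochastic localization \cite{Eldan}. The growth argument is the frequency monotonicity of Poon \cite{Poon}, which Klartag and Putterman \cite{KP} established for conditional expectations under a log-concave prior. In their setting the observation follows the marginal law of the prior. Here it follows $N(\mu,I_n)$, which is unrelated to either prior, and the monotonicity is only approximate.

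\begin{lemma}[Reverse Poincar\'e inequality]\label{lem:rp}
Let $h=f_\pi-f_{\pi'}$, and suppose that $r^2=\E\|h(y)\|^2$ is positive.
\begin{enumerate}
\item[(i)] If $\pi$ and $\pi'$ are $L$-regular, then $\E\|\nabla h(y)\|_F^2\le18L^2\,\psi(r^2,n)$.
\item[(ii)] If $\pi$ and $\pi'$ are log-concave, then $\E\|\nabla h(y)\|_F^2\le C_6\,\psi(r^2,V)$, where $V=\E\|f_\pi(y)-\E f_\pi(y)\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii) put $L=1$. Let $\tau=1/(4L)$.

\emph{Step 1: the flow.} Write $w=(x,x')\in\R^{2n}$ and $s=x+x'$. Let
$$\nu(dw)=e^{-\|w\|^2/2}\,\pi(dx)\,\pi'(dx').$$
For $t\in[0,\tau]$ and $z\in\R^n$, define the probability measure
$$\nu_{t,z}(dw)=\exp\big(z^Ts-t\|s\|^2/2-\Gamma_t(z)\big)\,\nu(dw),$$
where $\Gamma_t(z)$ is the normalizing term. The measure $\nu_{0,y}$ is the product of the two posteriors at $y$. The Hessian $\nabla^2\Gamma_t$ is the covariance of $s$, so Lemma \ref{lem:regular}(ii) gives
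\begin{equation}\label{eq:Gamma}
0\preceq\nabla^2\Gamma_t\preceq4LI_n .
\end{equation}
That lemma bounds the covariance of every linear tilt of $\nu_{t,z}$. Hence $\nu_{t,z}$ is uniformly sub-Gaussian around its mean, and this mean is Lipschitz in $z$. All moments of $\nu_{t,z}$ therefore grow at most polynomially in $z$, uniformly in $t\in[0,\tau]$. So do their derivatives in $(t,z)$, which are polynomials in the moments.

Draw $y\sim N(\mu,I_n)$, then $w\sim\nu_{0,y}$, then an independent $Z\sim N(0,I_n)$, and set
$$y_t=y+ts+\sqrt tZ .$$
Let $\varphi_t$ be the density of $N(0,tI_n)$. Since $e^{y^Ts}\varphi_t(z-y-ts)=\varphi_t(z-y)e^{z^Ts-t\|s\|^2/2}$, the conditional law of $w$ given $y_t=z$ is $\nu_{t,z}$, and $y_t$ has density
$$\rho_t=e^{\Gamma_t-U_t},\qquad\text{where}\quad e^{-U_0(z)}=\varphi_1(z-\mu)e^{-\Gamma_0(z)}\quad\text{and}\quad e^{-U_t}=e^{-U_0}*\varphi_t .$$
We have $\nabla^2U_0=I_n+\Sigma_\pi+\Sigma_{\pi'}$, which lies between $I_n$ and $3LI_n$. It follows that
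\begin{equation}\label{eq:U}
0\preceq\nabla^2U_t\preceq3LI_n .
\end{equation}
The lower bound is Pr\'ekopa's theorem. For the upper bound, differentiate $U_t(z)=-\log\E e^{-U_0(z+\sqrt tZ)}$ twice: the result is a weighted average of $\nabla^2U_0$ minus a covariance matrix.

Consider the operator $\cA=\partial_t+\frac12\Delta+\nabla\Gamma_t^T\nabla$, acting on functions of $(t,z)$. It satisfies
\begin{equation}\label{eq:product}
\cA(FG)=F\,\cA G+G\,\cA F+\nabla F^T\nabla G .
\end{equation}
The function $e^{z^Ts-t\|s\|^2/2}$ solves the backward heat equation $(\partial_t+\frac12\Delta)F=0$. If $F(t,z)$ is a moment of $\nu_{t,z}$, then both $e^{\Gamma_t}$ and $Fe^{\Gamma_t}$ solve this equation, and hence $\cA F=0$. As $e^{-U_t}$ solves the forward heat equation, we also have $\partial_t\rho_t=\frac12\Delta\rho_t-\dv(\rho_t\nabla\Gamma_t)$. Integration by parts gives
\begin{equation}\label{eq:flow}
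\frac d{dt}\E F(t,y_t)=\E(\cA F)(t,y_t)
\end{equation}
for smooth $F$ whose derivatives have polynomial growth. Here and in Step 2, the integrations by parts are justified by inserting a cutoff. Indeed, the moments of $y_t$ are bounded on $[0,\tau]$, and $\nabla\Gamma_t$ and $\nabla U_t$ grow at most linearly. The expectations are continuous at $t=0$ by dominated convergence.

\emph{Step 2: exponential growth.} Let $u(t,z)=\int(x-x')\,\nu_{t,z}(dw)$, so that $u(0,\cdot)=h$ and $\cA u=0$. Define
$$\cI(t)=\E\|u(t,y_t)\|^2,\qquad\cD(t)=\E\|\nabla u(t,y_t)\|_F^2 .$$
By \eqref{eq:product} and \eqref{eq:flow}, $\cI'=\cD$. In particular $\cI\ge r^2>0$. Differentiating $\cA u_i=0$ in $z$ gives $\cA\nabla u_i=-\nabla^2\Gamma_t\nabla u_i$, so
$$\cD'=\sum_i\E\big[\|\nabla^2u_i\|_F^2-2\nabla u_i^T\nabla^2\Gamma_t\nabla u_i\big].$$
Let $\cL_t=\Delta+(\nabla\log\rho_t)^T\nabla$. Integration by parts against $\rho_t$ gives $\cD=-\E[u^T\cL_tu]$. It also gives the Bochner identity \cite[Section 1.16.1]{BGL}
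$$\E(\cL_tu_i)^2=\E\big[\|\nabla^2u_i\|_F^2+\nabla u_i^T(\nabla^2U_t-\nabla^2\Gamma_t)\nabla u_i\big].$$
By \eqref{eq:Gamma}, \eqref{eq:U} and the Cauchy--Schwarz inequality,
$$\cD'=\E\|\cL_tu\|^2-\sum_i\E\big[\nabla u_i^T(\nabla^2U_t+\nabla^2\Gamma_t)\nabla u_i\big]\ge\frac{\cD^2}{\cI}-7L\cD .$$
Thus $N=\cD/\cI=(\log\cI)'$ satisfies $N'\ge-7LN$, and $N(t)\ge e^{-7Lt}N(0)$. Integrate over $[0,\tau]$ and use $(1-e^{-7/4})/7\ge1/9$ to obtain
\begin{equation}\label{eq:freq}
\E\|\nabla h(y)\|_F^2\le9L\,r^2\log\frac{\cI(\tau)}{r^2}.
\end{equation}

\emph{Step 3: proof of (i).} Since $u(\tau,y_\tau)=\E[x-x'\mid y_\tau]$, Jensen's inequality gives
$$\cI(\tau)\le\E\|x-x'\|^2=r^2+\E\trace\big(\Sigma_\pi(y)+\Sigma_{\pi'}(y)\big)\le r^2+2Ln .$$
Insert this in \eqref{eq:freq} and use $\log(1+2Lb)\le2L\log(1+b)$ for $b\ge0$.

\emph{Step 4: proof of (ii).} Now $\tau=1/4$, and every $\nu_{t,z}$ satisfies \eqref{eq:BL} with $\kappa=1$. Let $m$, $S$ and $T$ be its mean, covariance and tensor of third central moments, viewed as functions of $(t,z)$. Since $\cA$ annihilates moments, \eqref{eq:product} gives $\cA S_{ij}=-\nabla m_i^T\nabla m_j$. Hence $\cA S\preceq0$. Moreover $\partial S_{ij}/\partial z_k=T_{ijk}+T_{i,j,n+k}$. By Lemma \ref{lem:third},
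$$\cA\|S\|_F^2=2\trace(S\,\cA S)+\sum_{i,j}\|\nabla S_{ij}\|^2\le2\|T\|_F^2\le24\|S\|_F^2 .$$
By \eqref{eq:flow} and Gr\"onwall's lemma, $\E\|S(t,y_t)\|_F^2\le e^6\,\E\|S(0,y)\|_F^2$ for $t\le\tau$. The Jacobian $\nabla u$ is the cross-covariance of $x-x'$ and $x+x'$, so $\|\nabla u\|_F\le2\|S\|_F$. Integrating $\cI'=\cD$, we find
\begin{equation}\label{eq:Itau}
\cI(\tau)\le r^2+e^6\,\E\big[\|\Sigma_\pi(y)\|_F^2+\|\Sigma_{\pi'}(y)\|_F^2\big].
\end{equation}

We claim that $\E\|\Sigma_\pi(y)\|_F^2\le100V$. If $V=0$, then $f_\pi$ is constant and the claim is clear. Otherwise, apply \eqref{eq:freq} and \eqref{eq:Itau} with $\pi'$ replaced by the point mass at $\E f_\pi(y)$. The ratio $b=\E\|\Sigma_\pi(y)\|_F^2/V$ then satisfies $b\le9\log(1+e^6b)$, which forces $b\le100$.

The claim applies equally to $\pi'$, and the variance of $f_{\pi'}(y)=f_\pi(y)-h(y)$ is at most $2V+2r^2$. Thus \eqref{eq:Itau} gives $\cI(\tau)\le r^2+100e^6(3V+2r^2)$. Inserting this in \eqref{eq:freq} proves (ii).
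\end{proof}

\begin{lemma}[One pair of priors]\label{lem:pair}
Let $\pi$ and $\pi'$ be $L$-regular, let $h=f_\pi-f_{\pi'}$, and suppose that $r^2=\E\|h(y)\|^2>0$. Assume that $\E\|\nabla h(y)\|_F^2\le K\psi(r^2,V)$ for some $K\ge L^2$ and $V\ge0$. Then for all $\beta\ge1$,
$$\mathbb P\big(W(h)\le C_7K\,\psi(\beta,V)\big)\ge1-3e^{-\beta}.$$
\end{lemma}

\begin{proof}
Put $\ell=\log(e+V/\beta)$. The monotonicity properties of $\psi$ give $\psi(r^2,V)\le(r^2+\beta)\ell$.

The Jacobian $\nabla h=\Sigma_\pi-\Sigma_{\pi'}$ is symmetric with eigenvalues in $[-L,L]$. Hence $\|h\|$ is $L$-Lipschitz, $\Var\|h(y)\|\le L^2$ and $\E\|h(y)\|\ge r-L$. With probability at least $1-e^{-\beta}$ we therefore have $r\le\|h(y)\|+L(1+\sqrt{2\beta})$, and so
$$r^2\le2\|h(y)\|^2+12L^2\beta .$$
By Lemma \ref{lem:regular}(i), the function $\|\nabla h\|_F$ is $B$-Lipschitz with $B=32L^{3/2}$. With probability at least $1-e^{-\beta}$, we have $\|\nabla h(y)\|_F^2\le2K\ell(r^2+\beta)+4B^2\beta$. When both events hold,
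$$\|\nabla h(y)\|_F^2\le4K\ell\|h(y)\|^2+(26K\ell L^2+4B^2)\beta .$$
Now apply Lemma \ref{lem:exp} with $a=1/(18K\ell)\le1/(2L)$. On the intersection of the three events,
$$W(h)\le\frac{2\beta}a+\Big(a(1+8K\ell)-\frac12\Big)\|h(y)\|^2+a(52K\ell L^2+8B^2)\beta .$$
The middle term is nonpositive. The other two add up to at most $(36K\ell+3L^2+512L)\beta\le551K\ell\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $k$ and let $\beta=\log(3M/\delta)$, so that $1\le\beta\le3\log(M/\delta)$. If $f_j=f_k$, then $W(f_j-f_k)=0$. Otherwise Lemma \ref{lem:rp}(ii), applied with $\pi=\pi_k$ and $\pi'=\pi_j$, shows that $h=f_j-f_k$ satisfies the assumption of Lemma \ref{lem:pair} with $L=1$, $K=\max(1,C_6)$ and $V=V_k$. A union bound over $j$ and Lemma \ref{lem:det} give \eqref{eq:main-prob}.

We have $\psi(\log(M/\delta),V_k)\le\log(M/\delta)\log(e+V_k/\log M)$. Integrating this quantile bound over $\delta\in(0,1)$ yields
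$$\E\|\hat y-\mu\|^2-\E\|f_k(y)-\mu\|^2\le C_1\psi(\log M,V_k).$$
Choose $k$ with minimal risk. Then $V_k\le R^*$, and $V_k\le\E\|\Sigma_k(y)\|_F^2\le n$ by the Gaussian Poincar\'e inequality. This proves \eqref{eq:main}.
\end{proof}

The lower bound uses a small oscillating perturbation of a Gaussian prior, in the spirit of \cite{PW}, and Assouad's method \cite{Tsybakov}. The following lemma will transfer it to the path of a single penalty.

\begin{lemma}[One penalty suffices]\label{lem:path}
Any $M$-tuple of log-concave probability measures on $\R^n$ is a weak limit of $M$-tuples of the following form: the $j$-th measure is the image under $X$ of the probability measure proportional to $e^{-\lambda_jg(w)/2}dw$, where $X\in\R^{n\times p}$, $g$ is a finite penalty and $0<\lambda_1<\dots<\lambda_M$.
\end{lemma}

\begin{proof}
Convolve the measures with a narrow Gaussian and restrict them to a large closed ball $\Omega$. We may thus assume that the $j$-th measure has density proportional to $e^{-\phi_j}1_\Omega$, with $\phi_j$ convex, continuous and nonnegative on $\Omega$. We may further replace $e^{-\phi_j}$ by $(1-\phi_j/d)^d$, for a large integer $d\ge2\max_j\max_\Omega\phi_j$.

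Let $p=n+d$, and let $X$ be the projection of $\R^n\times\R^d$ on $\R^n$. The sets
$$K_j=\big\{(x,z)\in\Omega\times\R^d:\ \|z\|_\infty\le2^{-j}(1-\phi_j(x)/d)\big\}$$
are convex bodies. They satisfy $K_1\supset\dots\supset K_M$, because $1/2\le1-\phi_j/d\le1$. The image under $X$ of the uniform law on $K_j$ has density proportional to $(1-\phi_j/d)^d1_\Omega$.

For $t>1$, let $g=\sum_it^{-2i}\dist(\cdot,K_i)$ and $\lambda_j=t^{2j+1}$. On $K_j$ the terms with $i\le j$ vanish, so $\lambda_jg\to0$ there as $t\to\infty$. Everywhere we have $\lambda_jg\ge t\dist(\cdot,K_j)$. By dominated convergence, $e^{-\lambda_jg/2}\to1_{K_j}$ in $L^1(\R^p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We first construct priors and a compact set $\cB$ such that
\begin{equation}\label{eq:goal}
R^*\le\tfrac78R\ \text{ on }\cB,\qquad\inf_{\tilde y}\sup_{\mu\in\cB}\big(\E\|\tilde y-\mu\|^2-R^*\big)\ge c\,\psi(\log M,R).
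\end{equation}

\emph{Step 1: reduction to one dimension.} Let $m=\lfloor\log_2M\rfloor$, and let $b\ge1$ be an integer with $mb\le n$. Let $\pi_+$ and $\pi_-$ be log-concave probability measures on $\R$, with Bayes rules $f_\pm$ and marginal densities $p_\pm=\pi_\pm*N(0,1)$. Split the first $mb$ coordinates into $m$ blocks of size $b$. For $\alpha\in\{+,-\}^m$, let $\pi_\alpha$ be the product prior with factors $\pi_{\alpha_k}$ on block $k$, and with point masses at $0$ on the remaining coordinates. These $2^m$ priors, repeated if necessary, form our family.

Draw $\alpha$ uniformly and then $\mu\sim\pi_\alpha$. Since $f_{\pi_\alpha}(y)=\E[\mu\mid y,\alpha]$,
$$\E\|\tilde y-\mu\|^2-\E\|f_{\pi_\alpha}(y)-\mu\|^2=\E\|\tilde y-f_{\pi_\alpha}(y)\|^2 .$$
Consider a coordinate $i$ in block $k$, and condition on the signs and observations outside that block. The contribution of this coordinate to the right side is at least
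$$\frac14\int\big(f_+(y_i)-f_-(y_i)\big)^2\min\Big(\prod_lp_+(y_l),\prod_lp_-(y_l)\Big)\prod_ldy_l ,$$
where $l$ runs over the block. The minimum is at least $\min(p_+,p_-)(y_i)$ times the corresponding minimum over $l\ne i$. By Le Cam's inequality $\int\min(P,Q)\ge\frac12(\int\sqrt{PQ})^2$ \cite[Lemma 2.3]{Tsybakov}, we get
\begin{equation}\label{eq:assouad}
\E\|\tilde y-f_{\pi_\alpha}(y)\|^2\ge\frac{mb}8\,J\,\Big(\int\sqrt{p_+p_-}\Big)^{2(b-1)},
\end{equation}
where $J=\int(f_+-f_-)^2\min(p_+,p_-)$. Below, $b_0$ is a large absolute integer.

\emph{Step 2: the case $R<2mb_0$.} Take $b=1$, let $\pi_\pm$ be the point masses at $\pm1$, and let $\cB=\{-1,1\}^m\times\{0\}$. Then $R^*=0$ on $\cB$, and $J=8\,\mathbb P(N(0,1)>1)>1$. By \eqref{eq:assouad}, the largest regret on $\cB$ is at least $m/8$. This proves \eqref{eq:goal} in this case.

\emph{Step 3: the case $R\ge2mb_0$.} Take $b=\lfloor R/(2m)\rfloor\ge b_0$, $\omega=\sqrt{\log b}$ and
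$$\pi_\pm(dx)=\big(1\pm b^{-1/4}\sin(\omega x)\big)\,N(0,1)(dx).$$
The second derivative of the log-density is $-1+O(b^{-1/4}\log b)$, so $\pi_\pm$ is log-concave. Under the prior $N(0,1)$ the posterior is $N(y/2,1/2)$. With $a=b^{-1/4}e^{-\omega^2/4}=b^{-1/2}$, and with $p_0$ the density of $N(0,2)$, it follows that
$$p_\pm(y)=p_0(y)\big(1\pm a\sin(\omega y/2)\big),$$
and
$$f_\pm(y)=y+\frac{p_\pm'(y)}{p_\pm(y)}=\frac y2\pm\frac{a\omega}2\,\frac{\cos(\omega y/2)}{1\pm a\sin(\omega y/2)} .$$
Hence $(\int\sqrt{p_+p_-})^{2(b-1)}\ge(1-1/b)^{b-1}\ge1/e$, and
$$J\ge(1-a)a^2\omega^2\int\cos^2(\omega y/2)\,p_0(y)\,dy\ge\frac{\log b}{4b}.$$
The right side of \eqref{eq:assouad} is therefore at least $m\log(b)/(32e)$.

Let $\cB$ be the ball $\{\|\mu\|^2\le2mb\}$ in $\R^{mb}\times\{0\}$. Since $|f_\pm(y)-y/2|\le a\omega$, for $\mu\in\cB$ we have
$$R^*\le\tfrac12(\|\mu\|^2+mb)+2m\log b\le\tfrac74mb\le\tfrac78R .$$
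Projecting $\tilde y$ on $\cB$ does not increase its risk on $\cB$, so we may assume that $\tilde y\in\cB$. The loss at any $\mu\notin\cB$ in $\R^{mb}\times\{0\}$ is then at most $4\|\mu\|^2$. The perturbation in $\pi_\pm$ is odd, so $\|\mu\|^2$ is chi-squared with $mb$ degrees of freedom under every $\pi_\alpha$. Thus
$$\E\big[4\|\mu\|^21_{\{\mu\notin\cB\}}\big]\le\frac{8\,\E(\|\mu\|^2-mb)^2}{mb}=16 .$$
It follows that the supremum of the regret over $\cB$ is at least $m\log(b)/(32e)-16\ge m\log(b)/100$, if $b_0$ is large enough. This proves \eqref{eq:goal}.

\emph{Step 4: a single penalty.} Approximate the priors by Lemma \ref{lem:path}. Weak convergence of priors implies pointwise convergence of their Bayes rules. All these rules are $1$-Lipschitz. Their risks therefore converge at each $\mu$, by dominated convergence, and uniformly on $\cB$, since the square root of each risk is $2$-Lipschitz in $\mu$. For a close enough approximation, \eqref{eq:goal} holds with $R$ in place of $7R/8$ and $c/2$ in place of $c$. The theorem follows.
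\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tuning}]
By Theorem \ref{thm:main}, it suffices to show that $R^*\le R^\circ+80$. Projecting $y$ and $\mu$ on the column space of $X$ changes all the risks by the same constant. We may thus assume that $n\le p$ and that the least squares fit is $y$, whose risk is at most $p$.

Fix a penalty $g$, and write $F_t=X\bar w(g,e^t)$ and $\Phi(w)=\frac12\|Xw-y\|^2+\frac12e^tg(w)$. Variances and covariances in this paragraph refer to the posterior of $w$, whose density is proportional to $e^{-\Phi}$. The logarithm of a log-concave density on $\R^p$ has variance at most $p$ under that density \cite{FMW}, so $\Var\Phi\le p$. Applying \eqref{eq:BL} to the posterior of $Xw$ gives $\Cov(Xw)\preceq I_n$ and $\Var(\frac12\|Xw-y\|^2)\le\|F_t-y\|^2+n$. Since $\partial_tF_t=-\Cov(Xw,\frac12e^tg(w))$, we obtain
$$\|\partial_tF_t\|\le\Var\big(\tfrac12e^tg(w)\big)^{1/2}\le2\sqrt p+\|\eps\|+\|F_t-\mu\| .$$

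For $|t'-t|\le1/p$, Gr\"onwall's lemma gives
$$\|F_{t'}-\mu\|\le\|F_t-\mu\|+\frac2p\big(2\sqrt p+\|\eps\|+\|F_t-\mu\|\big).$$
If $F_t$ has risk $R\le p$, the risk at the nearest grid point is at most $(\sqrt R+8/\sqrt p)^2\le R+80$. If $R>p$, the least squares fit has smaller risk than $F_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
By Lemma \ref{lem:rp}(i), Lemma \ref{lem:pair} applies to every nonzero difference $f_j-f_k$, with $K=18L^2$ and $V=n$. Take $\beta=\log(3M^2/\delta)\le4\log(M/\delta)$, use a union bound over all ordered pairs $(j,k)$, and apply Lemma \ref{lem:det}. The bound in expectation follows by integration over $\delta$, as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eb}]
Let $\pi_j^y$ denote the posterior under $\pi_j$. For $j\ge1$, regularity gives $\log\int e^{v^T(x-f_j(y))}\pi_j^y(dx)\le L\|v\|^2/2$ for all $v$. By the variational formula for relative entropy,
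$$v^T(f_{\pi_0}(y)-f_j(y))\le\KL(\pi_0^y\|\pi_j^y)+L\|v\|^2/2 .$$
Optimizing over $v$ gives $\|f_{\pi_0}(y)-f_j(y)\|^2\le2L\KL(\pi_0^y\|\pi_j^y)$. The chain rule gives $\E\KL(\pi_0^y\|\pi_j^y)\le\KL(\pi_0\|\pi_j)$. Therefore
$$\E\|f_j(y)-\mu\|^2-\E\|f_{\pi_0}(y)-\mu\|^2=\E\|f_j(y)-f_{\pi_0}(y)\|^2\le2L\KL(\pi_0\|\pi_j).$$
It remains to apply Theorem \ref{thm:regular} conditionally on $\mu$.
\end{proof}

\end{document}
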